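\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{prbl}[lma]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\jSpec}{jSpec}

\begin{document}

\title[A local-global principle in stable rank one]{A local-global principle and the cancellation problem for rings with stable rank one}
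\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two countably generated projective modules over a ring with stable rank one are isomorphic if and only if they are isomorphic modulo every semiprimitive prime ideal, and that the same holds for Cuntz subequivalence. We then answer the cancellation problem of Ara, Perera and Quingles. Weak cancellation fails in the Cuntz semigroup of a primitive algebra with stable rank one, over any field. It holds for all commutative rings, PI rings and Banach algebras with stable rank one.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Kaplansky, all projective modules over a ring $R$ are built from the countably generated ones. To compare these, Antoine, Ara, Bosa, Perera and Vilalta \cite{AABPV} introduced the Cuntz semigroup $\CP(R)$, modelled on the Hilbert module picture of the Cuntz semigroup of a C*-algebra \cite{CEI}. Its order comes from the relation $P\precsim Q$, which asks that the inclusion of each finitely generated submodule of $P$ factor through $Q$. Ara, Perera and Quingles \cite{APQ} proved that, when $R$ has stable rank one, $P\precsim Q$ means that $P$ embeds in $Q$ as a pure submodule, and that Cuntz equivalence is isomorphism. For these rings, computing $\CP(R)$ is therefore the same as classifying the countably generated projective modules.

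Two questions then arise. The first is how to decide whether $P\precsim Q$. The second, stated as an open problem in \cite{APQ}, is whether $\CP(R)$ has the cancellation property that underlies the theory of C*-algebras with stable rank one. We address both.

Our first result reduces comparison, and hence classification, to prime rings with zero Jacobson radical. Write $\jSpec(R)$ for the set of prime ideals $\fp$ such that $R/\fp$ is semiprimitive.

\begin{thmintro}[cf.~\ref{thm:local-global}]\label{thmA}
Let $R$ be a unital ring with stable rank one, and let $P$, $Q$ be countably generated projective right $R$-modules. Then:
\begin{enumerate}[label=\rm{(\roman*)}]
\item $P\precsim Q$ if and only if $P/P\fp\precsim Q/Q\fp$ for every $\fp\in\jSpec(R)$.
\item $P\cong Q$ if and only if $P/P\fp\cong Q/Q\fp$ for every $\fp\in\jSpec(R)$.
\end{enumerate}
\end{thmintro}

There is no chain condition, no restriction on the spectrum and no assumption on idempotents. The local isomorphisms need not be compatible with each other. The statement is false in stable rank two, even for finitely generated modules; see Remark~\ref{rmk:sharp}.

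Several special cases were known. For finitely generated projective modules over unit-regular rings, comparison is detected modulo prime ideals; see \cite[Chapter~4]{Goo}. P\v{r}\'{\i}hoda \cite{Pri} showed that projective modules over any ring are determined modulo the Jacobson radical, which gives (ii) for semilocal rings. For separable C*-algebras, a version of (i) can be deduced from the distributivity of addition over infima, proved by Antoine, Perera, Robert and Thiel \cite{APRT}. That theory relies on weak cancellation which, as we shall see, is not available for rings. Our proof tests local splittings on simple modules, glues them over two ideals by an automorphism of $Q$, and ends with a maximality argument. One consequence is a Mayer--Vietoris property with no $\mathrm{K}_1$-obstruction.

\begin{corintro}[cf.~\ref{cor:pullback}]
Let $R$ be a unital ring with stable rank one, and let $I_1,I_2$ be ideals with $I_1\cap I_2=0$. Then $\CP(R)$ is the pullback of the ordered monoids $\CP(R/I_1)$ and $\CP(R/I_2)$ over $\CP(R/(I_1+I_2))$.
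\end{corintro}

We turn to cancellation. Let $\prec$ be the auxiliary relation on $\CP(R)$ recalled in \ref{pgr:cuntz}. We say that $\CP(R)$ has \emph{weak cancellation} if
\[
A\oplus C\precsim B\oplus D\quad\text{and}\quad D\prec C\qquad\text{imply}\qquad A\precsim B
\]
for all countably generated projective modules $A,B,C,D$. R{\o}rdam and Winter \cite{RW} proved the corresponding property for C*-algebras with stable rank one. Problem~5.4 of \cite{APQ} asks whether the implication holds for every unital ring with stable rank one and, if not, under which further hypotheses it does. It is verified there when $C$ or $D$ is finitely generated, when all projective modules are direct sums of finitely generated ones, and when $D\subseteq C$ has a complement. The answer to the first part of the problem is negative.

\begin{thmintro}[cf.~\ref{thm:counterexample}]\label{thmC}
Over every field there is a unital primitive algebra $R$ with stable rank one, a countably generated projective $R$-module $C$ and a simple projective $R$-module $S$ such that
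\[
C\prec C\qquad\text{and}\qquad S\oplus C\cong C.
\]
In particular, $\CP(R)$ does not have weak cancellation.
\end{thmintro}

The ring is obtained by adjoining finite rank operators to the semilocal algebra of Gerasimov and Sakhaev \cite{GS}. For the second part of the problem, Theorem~\ref{thmA} allows us to work in one prime factor ring at a time. Together with a rescaling argument, this gives a positive answer for the main classes of examples.

\begin{thmintro}[cf.~\ref{thm:weak}, \ref{cor:weak}]\label{thmD}
Let $R$ be a unital ring with stable rank one. Then $\CP(R)$ has weak cancellation if $R$ is commutative, satisfies a polynomial identity, is semilocal, or is a real or complex Banach algebra.
\end{thmintro}

The commutative case was previously known for normal rings, with $C$ and $D$ pure ideals \cite[Corollary~5.15]{APQ}. We do not know whether weak cancellation holds for all simple rings with stable rank one.

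Section~2 fixes notation and lists the results that we quote. In Section~3 we introduce maps that split modulo an ideal and prove that they can be glued. Section~4 contains the proof of Theorem~\ref{thmA} and its consequences. Theorems~\ref{thmC} and~\ref{thmD} are proved in Sections~5 and~6.

Rings are unital, except where we speak of the stable rank of an ideal and in Remark~\ref{rmk:scope}. Ideals are two-sided, and modules are right modules unless otherwise stated.

\section{Preliminaries}

\begin{pgr}[Cuntz comparison]\label{pgr:cuntz}
Let $\cCP(R)$ be the class of countably generated projective $R$-modules, and let $P,Q\in\cCP(R)$. One writes $P\precsim Q$ if, for each finitely generated submodule $X\subseteq P$, there are homomorphisms $\phi\colon X\to Q$ and $\psi\colon Q\to P$ with $\psi\phi(x)=x$ for all $x\in X$. If there is a finitely generated submodule $Y\subseteq Q$, independent of $X$, such that one can always arrange $\phi(X)\subseteq Y$, one writes $P\prec_Y Q$, or just $P\prec Q$. The \emph{Cuntz semigroup} $\CP(R)$ is the ordered monoid obtained from $(\cCP(R),\oplus,\precsim)$ by identifying $P$ and $Q$ whenever $P\precsim Q$ and $Q\precsim P$.
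\end{pgr}

\begin{pgr}[Frames and the ideal $K(Q)$]
Let $X$ be a finitely generated submodule of a projective module $P$. By the dual basis lemma, there are homomorphisms
\[
\rho\colon P\to R^n\qquad\text{and}\qquad\tau\colon R^n\to P
\]
such that $\tau\rho$ is the identity on $X$. We call $(\rho,\tau)$ a \emph{frame} for $X$. As in \cite{APQ}, we write $K(Q)$ for the ideal of $\End_R(Q)$ formed by the maps that factor through a finitely generated free module.
\end{pgr}

\begin{pgr}[Stable rank one]\label{pgr:sr}
A ring $R$ has \emph{stable rank one} if, whenever $xa+b=1$ in $R$, the element $a+yb$ is a unit for some $y\in R$. The condition passes to factor rings, and it holds for semilocal rings. An ideal $I$ of a unital ring $T$ has stable rank one precisely when the same conclusion holds for all $x,a,b\in T$ with $xa+b=1$ and $a-1\in I$. See \cite{Vas} and \cite[3.6]{APQ}.

We use the following results from \cite{APQ}. In all of them $R$ has stable rank one and $P,Q\in\cCP(R)$.
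\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The ideal $K(Q)$ has stable rank one \cite[Proposition~3.11]{APQ}.
\item\label{S2} We have $P\precsim Q$ if and only if $P$ is isomorphic to a pure submodule of $Q$. If $P\precsim Q$ and $Q\precsim P$, then $P\cong Q$ \cite[Theorem~4.9]{APQ}.
\item\label{S3} If $T$ is a finitely generated projective module and $P\oplus T\precsim Q\oplus T$, then $P\precsim Q$ \cite[Corollary~5.2]{APQ}.
\item\label{S4} If every projective $R$-module is a direct sum of finitely generated modules, then $\CP(R)$ has weak cancellation \cite[Corollary~5.6]{APQ}.
\end{enumerate}
\end{pgr}

It is convenient to have the maps in \ref{pgr:cuntz} defined on all of $P$.

\begin{lma}\label{lma:basechange}
Let $R$ be a ring and let $P,Q\in\cCP(R)$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If $P\precsim Q$, then for each finitely generated $X\subseteq P$ there are $\phi\colon P\to Q$ and $\psi\colon Q\to P$ such that $\psi\phi$ is the identity on $X$. If $P\prec_Y Q$, we may also require $\phi(P)\subseteq Y$.
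\item For any ring homomorphism $R\to T$, the functor $-\otimes_RT$ preserves the relations $\precsim$ and $\prec$.
\end{enumerate}
\end{lma}

\begin{proof}
(i): Choose a frame $(\rho,\tau)$ for $X$. Apply the definition to the finitely generated submodule $\tau(R^n)$ to obtain $\phi_0\colon\tau(R^n)\to Q$ and $\psi$, and put $\phi=\phi_0\tau\rho$.

(ii): Each finitely generated submodule of $P\otimes_RT$ lies in the submodule generated by $X\otimes 1$, for some finitely generated $X\subseteq P$. With $\phi,\psi$ as in (i), use $\phi\otimes 1$ and $\psi\otimes 1$. If $\phi(P)\subseteq Y$, then the image of $\phi\otimes 1$ lies in the finitely generated submodule generated by $Y\otimes 1$.
\end{proof}

\section{Splitting modulo an ideal}

In this section we replace the relation $P\precsim Q$ by a condition on a single map $R^n\to Q$. This condition can be checked on simple modules, and in stable rank one it can be glued. Throughout the section we fix a ring $R$, a module $Q\in\cCP(R)$ and a matrix $a\in M_n(R)=\End_R(R^n)$.

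\begin{pgr}[Split maps]\label{pgr:split}
Let $I$ be an ideal of $R$. We say that $\phi\colon R^n\to Q$ is \emph{$a$-split modulo $I$} if there are $\psi\colon Q\to R^n$ and $\omega\in M_n(R)$ such that
\begin{equation}\label{eq:split}
1-\psi\phi-\omega(1-a)\in M_n(I).
\end{equation}
For a left $R$-module $V$, we identify $R^n\otimes_RV$ with $V^n$ and write $\phi_V\colon V^n\to Q\otimes_RV$ for the map induced by $\phi$. The same notation is used for other homomorphisms.
\end{pgr}

\begin{lma}\label{lma:simple}
A map $\phi\colon R^n\to Q$ is $a$-split modulo $I$ if and only if, for every simple left $R$-module $V$ with $IV=0$, the map $\phi_V$ is injective on $\{v\in V^n: av=v\}$.
\end{lma}

\begin{proof}
If \eqref{eq:split} holds, $IV=0$ and $av=v$, then $v=\psi_V\phi_V(v)$. This gives one implication.

For the other, let $L=\Hom_R(R^n,R)$ be the left module of rows, with standard basis $\varepsilon_1,\dots,\varepsilon_n$. Consider its submodule
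\[
N=\{\sigma\phi+\lambda(1-a)+\mu:\ \sigma\in\Hom_R(Q,R),\ \lambda\in L,\ \mu\in IL\}.
\]
Reading \eqref{eq:split} row by row, we see that $\phi$ is $a$-split modulo $I$ if and only if $N=L$. Suppose that $N\neq L$. Since $L$ is finitely generated, there is an epimorphism $q\colon L\to V$ onto a simple module with $q(N)=0$. Note that $IV=0$.

The vector $v=(q(\varepsilon_1),\dots,q(\varepsilon_n))\in V^n$ is nonzero, and $q(\lambda)=\lambda_V(v)$ for every $\lambda\in L$. It follows that $(1-a)v=0$, and that $\sigma_V\phi_V(v)=0$ for every $\sigma\in\Hom_R(Q,R)$. As $Q$ is a direct summand of a free module, the maps $\sigma_V$ separate the points of $Q\otimes_RV$. Hence $\phi_V(v)=0$.
\end{proof}

\begin{cor}\label{cor:rules}
Let $\phi\colon R^n\to Q$, and let $I,I_1,I_2$ be ideals of $R$.
\begin{enumerate}[label=\rm{(\roman*)}]
\item If $\phi$ is $a$-split modulo $I$, then so is $u\phi+\chi(1-a)+\nu$ for all $u\in\Aut_R(Q)$, $\chi\colon R^n\to Q$ and $\nu\colon R^n\to QI$.
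\item If $\phi$ is $a$-split modulo $I_1$ and modulo $I_2$, then it is $a$-split modulo $I_1I_2$.
\item Let $I'/I$ be the Jacobson radical of $R/I$. If $\phi$ is $a$-split modulo $I'$, then it is $a$-split modulo $I$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Lemma~\ref{lma:simple}. For (i), if $IV=0$ then $\nu_V=0$, while $\chi_V(1-a)$ vanishes on the vectors fixed by $a$. For (ii), a simple module annihilated by $I_1I_2$ is annihilated by $I_1$ or by $I_2$. For (iii), a simple module annihilated by $I$ is annihilated by $I'$.
\end{proof}

The next lemma is where stable rank one enters. The use of this hypothesis to carry one splitting to another by an automorphism goes back to Warfield \cite{War}; compare also \cite[Lemma~4.5]{APQ}. Here the two maps agree only modulo $I_1+I_2$, but the automorphism is constructed directly over $R$.

\begin{lma}\label{lma:glue}
Assume that $K(Q)$ has stable rank one. For $j=1,2$, let $\phi_j\colon R^n\to Q$ be $a$-split modulo an ideal $I_j$. Then there is a map $\phi\colon R^n\to Q$ that is $a$-split modulo $I_1I_2$.
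\end{lma}

\begin{proof}
Put $I=I_1+I_2$ and
\[
\mathcal N=\{\chi(1-a)+\nu:\ \chi\in\Hom_R(R^n,Q),\ \nu\in\Hom_R(R^n,QI)\}.
\]
This is a left $\End_R(Q)$-submodule of $\Hom_R(R^n,Q)$, and we write $\equiv$ for congruence modulo $\mathcal N$. Choose $\psi_j\colon Q\to R^n$ as in \eqref{eq:split} for $\phi_j$. Composing \eqref{eq:split} with any $\chi\colon R^n\to Q$ gives
\begin{equation}\label{eq:cong}
\chi\psi_j\phi_j\equiv\chi\qquad(j=1,2).
\end{equation}
Define endomorphisms of $Q$ by
\[
g=1+(\phi_2-\phi_1)\psi_1,\qquad h=1+(\phi_1-\phi_2)\psi_2,\qquad b=1-hg.
\]
By \eqref{eq:cong}, we have $g\phi_1\equiv\phi_2$ and $h\phi_2\equiv\phi_1$. Therefore $b\phi_1\equiv 0$.

Now $hg+b=1$ and $g-1\in K(Q)$. Since $K(Q)$ has stable rank one, there is $y\in\End_R(Q)$ such that $u=g+yb$ is an automorphism of $Q$. We get
\[
u\phi_1=g\phi_1+yb\phi_1\equiv\phi_2.
\]
As $R^n$ is free and $QI=QI_1+QI_2$, we can write
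\[
u\phi_1-\phi_2=\chi(1-a)+\nu_1+\nu_2
\]
with $\chi\colon R^n\to Q$ and $\nu_j\colon R^n\to QI_j$. Set
\[
\phi=u\phi_1-\nu_1=\phi_2+\chi(1-a)+\nu_2.
\]
By Corollary~\ref{cor:rules}(i), the first expression shows that $\phi$ is $a$-split modulo $I_1$, and the second that it is $a$-split modulo $I_2$. Corollary~\ref{cor:rules}(ii) finishes the proof.
\end{proof}

\section{The local-global principle}

We now prove the main result. Recall that $\jSpec(R)$ consists of the prime ideals $\fp$ for which $R/\fp$ has zero Jacobson radical.

\begin{thm}\label{thm:local-global}
Let $R$ be a ring with stable rank one and let $P,Q\in\cCP(R)$. The following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
\item $P$ is isomorphic to a pure submodule of $Q$.
\item $P\precsim Q$.
\item $P/P\fp\precsim Q/Q\fp$ over $R/\fp$, for every $\fp\in\jSpec(R)$.
\end{enumerate}
Moreover, $P\cong Q$ if and only if $P/P\fp\cong Q/Q\fp$ for every $\fp\in\jSpec(R)$.
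\end{thm}

\begin{proof}
Conditions (i) and (ii) are equivalent by \ref{S2}, and (ii) implies (iii) by Lemma~\ref{lma:basechange}.

Assume (iii), and let $X$ be a finitely generated submodule of $P$. Choose a frame $\rho\colon P\to R^n$, $\tau\colon R^n\to P$ for $X$, and put $a=\rho\tau\in M_n(R)$. Call an ideal $I$ \emph{good} if some map $R^n\to Q$ is $a$-split modulo $I$. The ideal $R$ is good, and an ideal that contains a good ideal is good.

We first check that every $\fp\in\jSpec(R)$ is good. By (iii) and Lemma~\ref{lma:basechange}(i), there are maps $P/P\fp\to Q/Q\fp\to P/P\fp$ whose composite is the identity on the image of $\tau(R^n)$. Since $P$ and $Q$ are projective, they lift to maps $\alpha\colon P\to Q$ and $\beta\colon Q\to P$. Then $\tau-\beta\alpha\tau$ takes values in $P\fp$, so
\[
1-(\rho\beta)(\alpha\tau)-(1-a)=\rho(\tau-\beta\alpha\tau)\in M_n(\fp).
\]
Thus $\alpha\tau$ is $a$-split modulo $\fp$.

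We claim that the zero ideal is good. Suppose that it is not. The matrix in \eqref{eq:split} has finitely many entries, so if the union of a chain of ideals is good, then so is some member of the chain. By Zorn's lemma, there is an ideal $\fp$ that is maximal among those that are not good. It is a proper ideal. By maximality and Corollary~\ref{cor:rules}(iii), the ring $R/\fp$ has zero Jacobson radical. If $I_1$ and $I_2$ are ideals that contain $\fp$ properly, then both are good, so $I_1I_2$ is good by \ref{S1} and Lemma~\ref{lma:glue}. Hence $I_1I_2\not\subseteq\fp$, and $\fp$ is prime. Thus $\fp\in\jSpec(R)$, which contradicts the previous paragraph and proves the claim.

We therefore have maps $\phi\colon R^n\to Q$, $\psi\colon Q\to R^n$ and a matrix $\omega$ with
\[
\psi\phi+\omega(1-a)=1.
\]
For $x\in X$ we have $a\rho(x)=\rho\tau\rho(x)=\rho(x)$, and so
\[
(\tau\psi)(\phi\rho)(x)=\tau\rho(x)=x.
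\]
Since $X$ was arbitrary, $P\precsim Q$.

Finally, if $P/P\fp\cong Q/Q\fp$ for all $\fp\in\jSpec(R)$, then $P\precsim Q$ and $Q\precsim P$ by what we have proved. Hence $P\cong Q$ by \ref{S2}. The converse is clear.
\end{proof}

In other words, the natural map
\[
\CP(R)\longrightarrow\prod_{\fp\in\jSpec(R)}\CP(R/\fp)
\]
is an order-embedding. Properties such as unperforation and almost unperforation therefore pass from the prime factor rings to $R$. For finitely many ideals we can also identify the image.

\begin{cor}\label{cor:pullback}
Let $R$ be a ring with stable rank one, and let $I_1,I_2$ be ideals with $I_1\cap I_2=0$. Then
\[
\CP(R)\longrightarrow\CP(R/I_1)\times\CP(R/I_2)
\]
is an order-embedding. Its image consists of the pairs whose two components have the same image in $\CP(R/(I_1+I_2))$.
\end{cor}

\begin{proof}
Every prime ideal contains $I_1$ or $I_2$, so the first assertion follows from Lemma~\ref{lma:basechange}(ii) and Theorem~\ref{thm:local-global}. The pairs in the image clearly satisfy the stated condition.

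Conversely, let $P_j\in\cCP(R/I_j)$ have the same class over $R/(I_1+I_2)$. By \ref{S2}, they become isomorphic over that ring. Milnor's patching theorem \cite[Theorems~2.1 and~2.3]{Mil}, which holds for arbitrary projective modules, gives a projective $R$-module $M$ with $M/MI_j\cong P_j$ for $j=1,2$. Choose a countably generated submodule $M_0$ such that $M=M_0+MI_j$ for $j=1,2$. Since $I_2I_1=0$, we obtain
\[
M=M_0+(M_0+MI_2)I_1=M_0.
\]
Thus $M\in\cCP(R)$.
\end{proof}

When the prime factor rings are simple enough, the classification becomes numerical. We write $\ell(M)\in\{0,1,\dots,\infty\}$ for the length of a module $M$.

\begin{cor}\label{cor:ranks}
Let $R$ be a ring with stable rank one. Suppose that, for each $\fp\in\jSpec(R)$, the ring $R/\fp$ is simple artinian or a commutative B\'ezout domain. Let $P,Q\in\cCP(R)$. Then $P\precsim Q$ if and only if
\[
\ell(P/P\fm)\leq\ell(Q/Q\fm)\qquad\text{for every maximal ideal }\fm,
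\]
and $P\cong Q$ if and only if equality holds for every $\fm$.
\end{cor}

\begin{proof}
Over a simple artinian ring, countably generated modules are classified and compared by their lengths. Over a commutative B\'ezout domain, every projective module is free \cite{Alb}, and its rank is its length modulo any maximal ideal. Now apply Theorem~\ref{thm:local-global}.
\end{proof}

The hypothesis of Corollary~\ref{cor:ranks} holds for semilocal rings. It also holds for commutative rings with stable rank one that are B\'ezout, or in which each prime ideal lies in a unique maximal ideal.

\begin{rmk}\label{rmk:sharp}
Stable rank one cannot be weakened to stable rank two in Theorem~\ref{thm:local-global}. The ring $R=C(S^1,\mathbb R)$ has stable rank two, and $\jSpec(R)$ is the set of its maximal ideals. The module of sections of the M\"obius band is isomorphic to $R$ modulo each of them, but it is not free.

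Nor can $\jSpec(R)$ be replaced by the set of maximal ideals. The nonzero module $S$ in Theorem~\ref{thm:counterexample} below vanishes modulo every maximal ideal.
\end{rmk}

\begin{rmk}\label{rmk:scope}
The proof that (iii) implies (ii) uses only that $K(Q)$ has stable rank one. In \cite{APQ}, both \ref{S1} and \ref{S2} are proved for non-unital rings $R$, with $\cCP(R)$ the class of countably generated projective modules $P$ over the unitization $R^+$ such that $P=PR$. Theorem~\ref{thm:local-global} thus holds in that generality, with $\jSpec(R^+)$ in place of $\jSpec(R)$.

For a C*-algebra $A$, Quingles \cite{Qui} has shown that $\CP(A)\cong\Cu(A)$. If $A$ is separable and unital, then $\jSpec(A)$ is its primitive ideal space. In stable rank one, we recover that the order of $\Cu(A)$ is detected in the primitive quotients of $A$.
\end{rmk}

\section{Failure of weak cancellation}

The counterexample has two ingredients. The first is a module $P$ with $P\prec P$ that is not finitely generated. The second is an extension of rings that preserves stable rank one and forces any module that is not finitely generated to absorb a simple module.

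\begin{pgr}[The Gerasimov--Sakhaev algebra]\label{pgr:GS}
For every field $k$, there is a semilocal $k$-algebra $\Lambda$ and a module $P\in\cCP(\Lambda)$ such that $P$ is not finitely generated, but $P/PJ(\Lambda)$ is. Here $J(\Lambda)$ denotes the Jacobson radical. This is a theorem of Gerasimov and Sakhaev \cite{GS}; see also \cite{DPP} and \cite[Theorem~3.1]{HP}.
\end{pgr}

The following observation is implicit in \cite[Proposition~6.1]{FHS}. We include its short proof.

\begin{lma}\label{lma:compact}
Let $\Lambda$ be a ring with Jacobson radical $J$, and let $P\in\cCP(\Lambda)$. If $P/PJ$ is finitely generated, then $P\prec P$.
\end{lma}

\begin{proof}
Choose a finitely generated submodule $X_0$ with $X_0+PJ=P$. Using a frame for $X_0$, we find $\theta\in\End_\Lambda(P)$ that is the identity on $X_0$ and has finitely generated overmodule $Y\supseteq\theta(P)$ inside $P$. Note that $(1-\theta)(P)\subseteq PJ$.

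Let $X\subseteq P$ be finitely generated, with frame $(\rho,\tau)$. The matrix $\rho(1-\theta)\tau$ has entries in $J$, so $1-\rho(1-\theta)\tau$ is invertible. Hence so is $v=1-\tau\rho(1-\theta)\in\End_\Lambda(P)$. For $x\in X$ we have $v(x)=\tau\rho\theta(x)$. Thus $(v^{-1}\tau\rho)\theta$ is the identity on $X$, and $P\prec_YP$.
\end{proof}

\begin{pgr}[Adjoining finite rank operators]\label{pgr:construction}
Let $\Lambda$ be a nonzero algebra over a field $k$, and let $W=\Lambda^{(\N)}$, viewed as a left $\Lambda$-module. Let $\cF$ be the ideal of finite rank operators in $\End_k(W)$. Each nonzero element of $\Lambda$ acts on $W$ with infinite rank. We thus obtain a subalgebra
\[
R=\Lambda\oplus\cF\subseteq\End_k(W),\qquad\text{with }R/\cF\cong\Lambda.
\]
Since $W$ is a faithful simple left $R$-module, $R$ is primitive.

The space $S=\Hom_k(W,k)$ is a simple right $R$-module under composition. For $w\in W$ and $\sigma\in S$, write $w\sigma\in\cF$ for the operator $w'\mapsto\sigma(w')w$. If $e=w\sigma$ is a rank one idempotent, then $eR=wS\cong S$. Hence $S$ is finitely generated and projective.
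\end{pgr}

\begin{lma}\label{lma:sr}
In the setting of \ref{pgr:construction}, if $\Lambda$ has stable rank one, then so does $R$.
\end{lma}

\begin{proof}
Let $xa+b=1$ in $R$. Assume first that $a=1+f$ with $f\in\cF$. Choose an idempotent $e\in\cF$ with $f=efe$. Then
\[
(exe)(e+f)+ebe=e
\]
in $eRe$, which is a matrix algebra over $k$. So there is $z\in eRe$ such that $e+f+zbe$ is invertible in $eRe$. With respect to $e$ and $1-e$, the element $a+zb$ is triangular, with diagonal entries $e+f+zbe$ and $1-e$. It is therefore a unit.

In general, since $R/\cF\cong\Lambda$ has stable rank one, there are $y\in\Lambda$, a unit $u\in\Lambda$ and $f\in\cF$ with $a+yb=u(1+f)$. Then
\[
(xu)(1+f)+(1-xy)b=1.
\]
By the first case, $1+f+z(1-xy)b$ is a unit for some $z\in R$. Multiplying on the left by $u$, we conclude that $a+(y+uz(1-xy))b$ is a unit.
\end{proof}

\begin{prp}\label{prp:absorb}
In the setting of \ref{pgr:construction}, let $P\in\cCP(\Lambda)$ be a module that is not finitely generated, and put $C=P\otimes_\Lambda R$. Then $S^{(\N)}$ is isomorphic to a direct summand of $C$. In particular, $S\oplus C\cong C$.
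\end{prp}

\begin{proof}
Let $w_0=(1,0,0,\dots)\in W$, and let $\varepsilon\colon W\to\Lambda$ be the first coordinate. For $p\in P$ and $\eta\in\Hom_k(P,k)$, define
\begin{align*}
\hat p&\colon S\to C, & \hat p(\sigma)&=p\otimes w_0\sigma,\\
\hat\eta&\colon C\to S, & \hat\eta(p'\otimes r)(w)&=\eta\bigl(p'\varepsilon(rw)\bigr).
\end{align*}
The second map is well defined because $\varepsilon$ is left $\Lambda$-linear. Both maps are $R$-linear, and
\[
\hat\eta(\hat p(\sigma))(w)=\eta\bigl(p\,\varepsilon(\sigma(w)w_0)\bigr)=\eta(p)\sigma(w).
\]
That is, $\hat\eta\hat p=\eta(p)\,\mathrm{id}_S$.

Write $P$ as the union of a strictly increasing sequence $0=P_0\subsetneq P_1\subsetneq P_2\subsetneq\cdots$ of finitely generated submodules, and pick $p_j\in P_j\setminus P_{j-1}$ for $j\geq 1$. Inductively, choose a $k$-basis of $P$ that contains every $p_j$ and a basis of every $P_j$. Let $\eta_j$ be the coordinate functional of $p_j$. Then
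\[
\eta_j(p_l)=\delta_{jl}\qquad\text{and}\qquad\eta_j(P_{j-1})=0.
\]
Since $P_{j-1}$ is a $\Lambda$-submodule, $\hat\eta_j(p'\otimes r)=0$ for all $p'\in P_{j-1}$ and $r\in R$. Hence each element of $C$ is annihilated by all but finitely many $\hat\eta_j$, and these maps define a homomorphism $C\to S^{(\N)}$. It is a left inverse of the homomorphism $S^{(\N)}\to C$ defined by the maps $\hat p_j$.
\end{proof}

\begin{thm}\label{thm:counterexample}
For every field $k$, there is a primitive $k$-algebra $R$ with stable rank one, a simple projective $R$-module $S$ and a module $C\in\cCP(R)$ such that $C\prec C$ and $S\oplus C\cong C$. Consequently, $\CP(R)$ does not have weak cancellation.
\end{thm}

\begin{proof}
Take $\Lambda$ and $P$ as in \ref{pgr:GS}, take $R$ and $S$ as in \ref{pgr:construction}, and put $C=P\otimes_\Lambda R$. The ring $\Lambda$ is semilocal, so $R$ has stable rank one by Lemma~\ref{lma:sr}. We have $P\prec P$ by Lemma~\ref{lma:compact}, and hence $C\prec C$ by Lemma~\ref{lma:basechange}(ii). By Proposition~\ref{prp:absorb}, $S\oplus C\cong C$. Weak cancellation, applied with $A=S$, $B=0$ and $D=C$, would give $S\precsim 0$, which is false.
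\end{proof}

\begin{rmk}
Lemma~\ref{lma:sr} and Proposition~\ref{prp:absorb} also show that \ref{S3} is optimal. Let $\Lambda$ be an algebra with stable rank one over a field, and let $P\in\cCP(\Lambda)$. Then $P\otimes_\Lambda R$ cancels in $\CP(R)$ for every overring $R$ with stable rank one if and only if $P$ is finitely generated.
\end{rmk}

\section{Rings with weak cancellation}

By Theorem~\ref{thm:local-global}, weak cancellation can be checked one prime factor ring at a time. We first establish two criteria that apply to such rings. The argument for the first is the familiar one showing that finitely generated flat modules over subrings of artinian rings are projective; see \cite{Jon}.

\begin{prp}\label{prp:artinian}
Let $R$ be a subring of a right artinian ring $T$. If $D,C\in\cCP(R)$ and $D\prec C$, then $D$ is finitely generated. If, in addition, $R$ has stable rank one, then $\CP(R)$ has weak cancellation.
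\end{prp}

\begin{proof}
By Lemma~\ref{lma:basechange}(ii), all finitely generated submodules of $D\otimes_RT$ embed in one finitely generated $T$-module, which has finite length. Hence $D\otimes_RT$ has finite length. Choose a finitely generated $Z\subseteq D$ such that $Z\otimes 1$ generates $D\otimes_RT$, and let $(\rho,\tau)$ be a frame for $Z$. Then $\tau\rho\otimes 1$ is the identity of $D\otimes_RT$. The map $D\to D\otimes_RT$ is injective, since $D$ is projective. So $\tau\rho=\mathrm{id}_D$, and $D$ is finitely generated.

If now $A\oplus C\precsim B\oplus D$, then $A\oplus D\precsim A\oplus C\precsim B\oplus D$, and \ref{S3} gives $A\precsim B$.
\end{proof}

\begin{pgr}[Small central units]
We say that a ring $R$ has \emph{small central units} if, for every $n$ and every $w\in M_n(R)$, there is a central unit $s\in R$ such that $1+sw$ is invertible. This property passes to factor rings. Every real or complex Banach algebra has it, since one can take for $s$ a sufficiently small nonzero scalar.
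\end{pgr}

The proof of \cite[Theorem~5.11]{APQ} adds a complement of $D\subseteq C$ to both sides of the given inequality. Without a complement, the natural substitute produces an off-diagonal error term. A small central unit makes this term harmless.

\begin{prp}\label{prp:rescale}
Let $R$ be a ring with small central units, and let $A,B,C,D\in\cCP(R)$ satisfy $A\oplus C\precsim B\oplus D$ and $D\prec C$. Then $A\oplus R^n\precsim B\oplus R^n$ for some $n$. If, in addition, $R$ has stable rank one, then $A\precsim B$.
\end{prp}

\begin{proof}
Let $D\prec_YC$. Fix a frame $\rho\colon C\to R^n$, $\tau\colon R^n\to C$ for $Y$, and put $c=\rho\tau\in M_n(R)$. Let $X$ be a finitely generated submodule of $A$. It suffices to factor the inclusion of $X\oplus R^n$ in $A\oplus R^n$ through $B\oplus R^n$.

Choose $\phi\colon X\oplus\tau(R^n)\to B\oplus D$ and $\psi\colon B\oplus D\to A\oplus C$ whose composite is the inclusion. Define
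\[
f=(f_B,f_D)\colon X\oplus R^n\to B\oplus D,\qquad f(x,v)=\phi(x,\tau v),
\]
and put $g=(1\oplus\rho)\psi\colon B\oplus D\to A\oplus R^n$. Then
\begin{equation}\label{eq:gf}
gf(x,v)=(x,cv).
\end{equation}
The image of $f_D$ is finitely generated. By Lemma~\ref{lma:basechange}(i), there are $\alpha\colon D\to Y$ and $\beta\colon C\to D$ with $\beta\alpha f_D=f_D$. Put $i=\rho\alpha\colon D\to R^n$ and $p=\beta\tau\colon R^n\to D$. Since $\tau\rho\alpha=\alpha$, we have
\begin{equation}\label{eq:pi}
pif_D=f_D\qquad\text{and}\qquad(1-c)i=0.
\end{equation}

Write $g(0,pv)=(w_Av,\,wv)$, where $w_A\colon R^n\to A$ and $w\in M_n(R)$. Choose a central unit $s$ such that $1+sw$ is invertible. Multiplication by $s$ is an automorphism of every $R$-module and commutes with all homomorphisms. Define
\begin{align*}
\Phi&\colon X\oplus R^n\to B\oplus R^n, & \Phi(x,v)&=\bigl(f_B(x,v),\ if_D(x,v)+sv\bigr),\\
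\Psi&\colon B\oplus R^n\to A\oplus R^n, & \Psi(b,z)&=g(b,pz)+\bigl(0,\ s^{-1}(1-c)z\bigr).
\end{align*}
By \eqref{eq:pi} and \eqref{eq:gf},
\begin{align*}
\Psi\Phi(x,v)&=gf(x,v)+s\,g(0,pv)+\bigl(0,(1-c)v\bigr)\\
&=\bigl(x+sw_Av,\ (1+sw)v\bigr).
\end{align*}
Thus $\Psi\Phi$ is the restriction to $X\oplus R^n$ of the automorphism
\[
U=\begin{pmatrix}1&sw_A\\0&1+sw\end{pmatrix}
\]
of $A\oplus R^n$. The maps $\Phi$ and $U^{-1}\Psi$ give the required factorization. The last assertion follows from \ref{S3}.
\end{proof}

We now combine these criteria with the local-global principle.

\begin{thm}\label{thm:weak}
Let $R$ be a ring with stable rank one. Suppose that, for each $\fp\in\jSpec(R)$, at least one of the following holds:
\begin{enumerate}[label=\rm{(\roman*)}]
\item $R/\fp$ is a subring of a right artinian ring.
\item $R/\fp$ has small central units.
\item Every projective $R/\fp$-module is a direct sum of finitely generated modules.
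\end{enumerate}
Then $\CP(R)$ has weak cancellation.
\end{thm}

\begin{proof}
Let $A\oplus C\precsim B\oplus D$ and $D\prec C$, and fix $\fp\in\jSpec(R)$. By Lemma~\ref{lma:basechange}(ii), both relations persist over $R/\fp$, which has stable rank one. According to the case, Proposition~\ref{prp:artinian}, Proposition~\ref{prp:rescale} or \ref{S4} gives $A/A\fp\precsim B/B\fp$. Hence $A\precsim B$, by Theorem~\ref{thm:local-global}.
\end{proof}

\begin{cor}\label{cor:weak}
Let $R$ be a ring with stable rank one that is commutative, satisfies a monic polynomial identity, is semilocal, or is a real or complex Banach algebra. Let $A,B,C,D\in\cCP(R)$ satisfy $A\oplus C\precsim B\oplus D$ and $D\prec C$. Then $A$ is isomorphic to a pure submodule of $B$.
\end{cor}

\begin{proof}
A prime PI ring, and in particular a commutative domain, embeds in a simple artinian ring by Posner's theorem \cite{Pos}. A prime semiprimitive factor ring of a semilocal ring is simple artinian. The factor rings of a Banach algebra have small central units. Now apply Theorem~\ref{thm:weak} and \ref{S2}.
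\end{proof}

The ring in Theorem~\ref{thm:counterexample} is an extension of a semilocal ring by a locally matricial ideal. Thus weak cancellation is not preserved by split extensions, even within the class of rings with stable rank one. In that example $S^m\precsim C$ for every $m$, and the ideal $\cF$ is essential to the construction. Our results leave the following case undecided.

\begin{prbl}
Does $\CP(R)$ have weak cancellation for every simple ring $R$ with stable rank one?
\end{prbl}

\end{document}
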